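\documentclass[journal, draftcls, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ET}[3]{\left\langle #1,\,#2,\,#3\right\rangle}
\newcommand{\pD}{p_{\overline c d}}
\newcommand{\pC}{p_{c\overline d}}
\newcommand{\ub}{\eta_{\mathrm{ub}}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Degrees-of-Freedom Theorem for the Bursty MIMO X Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Yeh and Wang's characterization of the sum degrees of freedom (DoF) of the bursty MIMO X channel without feedback. It establishes their upper bound for all parameters, and its tightness in the whole of their range. We write the bound as the number of dimensions reaching a receiver minus an interference loss, and compute this loss on both sides. In the converse, three link states are generated from one uniform random variable, which removes the need for a contracted channel, sequence pairing and typicality. In the achievability proof, one three-stream Gaussian code with successive decoding takes the place of four schemes. The argument also determines the sum capacity, in the same range, up to a term that is bounded in the transmit power.
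\end{abstract}

\section{Introduction}

In an X channel, each of two transmitters has a message for each of two receivers. When all four links are permanently present, interference alignment gives this network more degrees of freedom (DoF) than the interference channel can offer in general \cite{MMK08,JS08}. In the \emph{bursty} X channel the links switch on and off at random, and the transmitters do not learn which of them are on. A single code must then serve all the resulting topologies.

Yeh and Wang \cite{YW} studied this channel with $M$ antennas per transmitter, $N$ antennas per receiver and symmetric link statistics. Their main result, Theorems 1 and 2 of \cite{YW}, is an upper bound on the sum DoF which is tight except possibly when the antenna numbers are close and the cross-links are frequently on. Our contribution is a simpler proof of both theorems. It relies on basic entropy inequalities and the coding theorem for successive decoding, and on no lemma of \cite{YW}.

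For the converse, Fano's inequality leaves us with a difference of two entropies, which involve different links. We may therefore choose the joint law of those links freely. With a suitable choice, the chain rule gives a single-letter bound immediately, and a table of six dimensions evaluates it for all parameters.

For achievability, each receiver sets aside a subspace for interference. Each transmitter sends two streams that fall into the subspace of their unintended receiver, and a third stream that fills the rest of its signal space. Since the inputs have full rank, it is enough to count what the unwanted streams cost. No receive filter has to be designed.

\subsection*{Related Works}

Our first converse step is the same as in \cite{YW}. It descends from the sum-rate bound of Etkin, Tse and Wang \cite{ETW08}, which Huang, Cadambe and Jafar extended to the X channel \cite{HCJ}. The subsequent chain-rule step appears in \cite{HCJ}, and in \cite[App.~A]{YW18} for independent link states known to the transmitters. Changing the joint law of the states is also an established device. Zhu and Guo \cite{ZG} generate fading states from a common uniform variable, Vahid \emph{et al.} \cite{VMAZ} use contracted channels for the binary fading interference channel, and \cite{LJSMJ} studies couplings more generally. Our coupling produces, one symbol at a time, the overlap that \cite{YW} obtains by pairing whole sequences.

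On the coding side, aligning interference in a subspace is due to \cite{MMK08,JS08}, and decoding part of the interference is the Han--Kobayashi strategy \cite{HK81}. Combining the two on this channel is an idea of \cite{YW}, and Section~\ref{sec:public} is a reduced form of their scheme. What we add is the direct coupling, the common code, and the loss formula that connects them.

Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the theorems. Section~\ref{sec:idea} explains the formula on an example. The two proofs occupy Sections~\ref{sec:ub} and~\ref{sec:ach}, and Section~\ref{sec:disc} compares them with the original ones.

\section{Problem Formulation}\label{sec:model}

For $i,j\in\{1,2\}$, transmitter Tx$i$ has a message $W_{ji}$ of rate $R_{ji}$ for receiver Rx$j$. The four messages are independent and uniform. At time $k=1,\dots,n$, Rx$j$ observes
\[
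Y_j[k]=S_{j1}[k]H_{j1}X_1[k]+S_{j2}[k]H_{j2}X_2[k]+Z_j[k]
\]
together with the states $S_j[k]=(S_{j1}[k],S_{j2}[k])\in\{0,1\}^2$ of its two links. The noises are independent $\mathcal N(0,I_N)$ vectors. The codeword $X_i^n$ is a function of $(W_{1i},W_{2i})$ and satisfies $\sum_k\|X_i[k]\|^2\le nP$. The real $N\times M$ matrices $H_{ji}$ have i.i.d.\ entries from a continuous distribution. They are drawn once and are known to all nodes; ``almost surely'' (a.s.) refers to this draw.

The four states are i.i.d.\ over time and independent of the messages and noises. At a given time they may be correlated in any way, provided that each (direct, cross) pair, $(S_{11},S_{12})$ and $(S_{22},S_{21})$, takes the values $(1,1)$, $(1,0)$, $(0,1)$ with probabilities
\[
p_{cd}=p_c\,p_{d|c},\qquad \pD=p_d-p_{cd},\qquad \pC=p_c-p_{cd}.
\]
Thus a direct-link is on with probability $p_d$ and a cross-link with probability $p_c$. Exchanging the names of the receivers exchanges $p_c$ and $p_d$, so we assume $p_c\le p_d$, and we exclude the trivial case $p_d=0$.

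The sum capacity $C_{\mathrm{sum}}$ is the supremum of $\sum_{i,j}R_{ji}$ over code sequences with vanishing error probability. The sum DoF is $\eta=\lim_{P\to\infty}C_{\mathrm{sum}}/L(P)$, where $L(P)=\frac12\log(1+P)$. We use the following notation.
\begin{enumerate}[(i)]
\item As in \cite{YW}, $\ET xyz$ is the number $x\,p_{cd}+y\,\pD+z\,\pC$.
\item $O(1)$ is a term bounded uniformly in the power and the block length. The bound may depend on the channel.
\item $x^+=\max(x,0)$, and $H^{-1}(\mathcal J)$ is the preimage of a subspace $\mathcal J$.
\end{enumerate}

\section{Main Results}\label{sec:main}

Define
\[
m=\min(M,N),\quad e=\min(2M,N)-m,\quad f=\min(M,2N)-m,\quad s=m-e-f .
\]
A \emph{Type I} channel ($M\le N$) has $f=0$ and $s=(2M-N)^+$. A \emph{Type II} channel ($N\le M$) has $e=0$ and $s=(2N-M)^+$. Let
\begin{equation}\label{eq:eta}
\tau=\ET{m+e}{m}{m},\qquad
\ub=2\left[\tau-e\,p_c-s\min(p_c,\pD)\right].
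\end{equation}

\begin{theorem}\label{thm:ub}
Almost surely, $C_{\mathrm{sum}}\le\ub L(P)+O(1)$. In particular, the sum DoF is at most $\ub$.
\end{theorem}

\begin{theorem}\label{thm:tight}
Almost surely, $C_{\mathrm{sum}}=\ub L(P)+O(1)$, and hence $\eta=\ub$, if neither of the following holds:
\begin{enumerate}[(i)]
\item $2/3<M/N\le1$ and $p_c/p_d>1/(1+p_{d|c})$;
\item $2/3<N/M\le1$ and $p_c/p_d>1/(1+\alpha p_{d|c})$, where $\alpha=\frac{3N-2M}{2N-M}$.
\end{enumerate}
\end{theorem}

Following \cite{YW}, we speak of \emph{Regime 1} when $p_c/p_d\le1/(1+p_{d|c})$, which is the same as $p_c\le\pD$, and of \emph{Regime 2} otherwise. In these two regimes the bound of \cite{YW} reads, respectively,
\begin{align*}
&2\left[p_{cd}\min(2M,N)+p_c\min(M,2N)+(p_d-p_c-2p_{cd})m\right],\\
&2\left[(p_d-p_c)\min(2M,N)+(p_d-p_{cd})\min(M,2N)+(p_{cd}-2p_d+2p_c)m\right].
\end{align*}
These expressions expand to $2[m\pD+ep_{cd}+fp_c]$ and $2[mp_c+e(p_d-p_c)+f\pD]$. So does \eqref{eq:eta}, because $\tau=m(p_c+\pD)+ep_{cd}$. Hence the two theorems contain Theorems 1 and 2 of \cite{YW} in full.

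\section{The Interference Loss in a Simple Channel}\label{sec:idea}

In \eqref{eq:eta}, $\tau$ is the average number of signal dimensions that reach a receiver, and the remaining terms are lost to interference. To see where the minimum comes from, take $M=3$ and $N=2$, so that $e=0$ and $s=1$. Each transmitter has one direction that is invisible to Rx1 and one that is invisible to Rx2, and these can be used without causing interference. A stream $U_i$ sent along the third direction is seen by both receivers.

If $U_i$ is addressed to Rx$i$, then Rx1 treats $U_2$ as noise. It loses a dimension whenever its cross-link is on, for a loss of $p_c$. If $U_i$ is addressed to the other receiver, then the unwanted stream at Rx1 is $U_1$. Rx1 can decode it from the slots in which only the direct-link is on and cancel it everywhere, for a loss of $\pD$. The converse says that no code loses less than the smaller of these two numbers.

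\section{The Upper Bound}\label{sec:ub}

\subsection{Preliminaries}

Two lemmas serve both proofs. We use them together with the rank--nullity identity
\begin{equation}\label{eq:rn}
\dim A(\ker B)=\rank\begin{bmatrix}A\\B\end{bmatrix}-\rank B .
\end{equation}

\begin{lemma}\label{lem:rank}
The following hold almost surely.
\begin{enumerate}[(a)]
\item The matrices $H_{ji}$, $[H_{j1}\;H_{j2}]$ and $\left[\begin{smallmatrix}H_{1i}\\H_{2i}\end{smallmatrix}\right]$ have ranks $m$, $m+e$ and $m+f$. In particular, $\dim H_{11}(\ker H_{21})=f$.
\item If $A,B,C,D$ are $p\times q$ matrices whose entries are all i.i.d.\ and continuous, and $p\le q\le2p$, then
\[
\rank\begin{bmatrix}A&B\\C&0\\0&D\end{bmatrix}=\min(3p,2q).
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Each of the matrices is claimed to have full rank. A nonzero polynomial in independent continuous variables is a.s.\ nonzero, so one example of full rank suffices. This is clear in (a). In (b), take $C=D=[0\;I_p]$, whose kernel has dimension $q-p\le p$. Let $A$ and $B$ map this kernel onto the spans of the first and the last $q-p$ coordinate vectors of $\mathbb R^p$, respectively. By \eqref{eq:rn}, the rank is $2p+\min(p,2q-2p)=\min(3p,2q)$.
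\end{IEEEproof}

From now on we fix channel matrices for which (a) holds, and for which (b) holds for every ordering of the four matrices, or of their transposes, to which it applies.

\begin{lemma}\label{lem:ent}
Fix matrices $F,A,B$ and $K\succ0$. Uniformly in $Q\ge0$:
\begin{enumerate}[(a)]
\item $\frac12\log\det(K+QFF^T)=(\rank F)\,L(Q)+O(1)$.
\item If $X,Z,Z'$ are independent, $Z$ and $Z'$ are standard Gaussian, and $\mathbb E\|X\|^2\le Q$, then
\[
h(AX+Z\mid BX+Z')\le\dim A(\ker B)\cdot L(Q)+O(1),
\]
where the last term does not depend on the law of $X$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
(a) The left side is $\frac12\log\det K+\sum_\lambda L(\lambda Q)$, where $\lambda$ runs over the $\rank F$ positive eigenvalues of $K^{-1/2}FF^TK^{-1/2}$. Moreover, $|L(\lambda Q)-L(Q)|\le\frac12|\log\lambda|$.

(b) Let $\Pi$ be the orthogonal projector onto $\ker B$. Since $A-A\Pi$ vanishes on $\ker B$, it equals $GB$ for some matrix $G$. Subtracting $G(BX+Z')$ and then dropping the conditioning bounds the entropy by $h(A\Pi X+Z-GZ')$. The covariance of this vector is at most $I+GG^T+Q(A\Pi)(A\Pi)^T$. Now apply the maximum-entropy bound and (a) with $F=A\Pi$.
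\end{IEEEproof}

\subsection{Reducing to a Difference of Entropies}

Let $T_1=S_{21}H_{21}X_1+Z_2$ and $T_2=S_{12}H_{12}X_2+Z_1$ be the noisy cross-link signals. Reveal $W_{21}$ to Rx1. By Fano's inequality, and because $(W_{11},W_{21})$ determines $X_1^n$,
\begin{align*}
n(R_{11}+R_{12})-o(n)&\le I(W_{11},W_{12};Y_1^n\mid W_{21},S_1^n)\\
&=h(Y_1^n\mid W_{21},S_1^n)-h(T_2^n\mid W_{12},S_{12}^n).
\end{align*}
Adding the same inequality with the indices 1 and 2 exchanged gives
\begin{equation}\label{eq:fano}
n\sum_{i,j}R_{ji}-o(n)\le\Delta_1+\Delta_2,\qquad
\Delta_1=h(Y_1^n\mid W_{21},S_1^n)-h(T_1^n\mid W_{21},S_{21}^n),
\end{equation}
where $\Delta_2$ is defined symmetrically.

\subsection{Coupling the States}

The first term of $\Delta_1$ involves only the states $(S_{11},S_{12})$, and the second only $S_{21}$. Since the states are independent of the messages and noises, we may evaluate $\Delta_1$ under any joint law of $S=(S_{11},S_{12},S_{21})$ with these two marginals. At each time, draw an independent $\omega$ uniformly from $[0,1)$ and set
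\[
S_{11}=\mathbf 1\{\omega<p_d\},\qquad
S_{12}=\mathbf 1\{\pD\le\omega<\pD+p_c\},\qquad
S_{21}=\mathbf 1\{\omega<p_c\}.
\]
As $\omega$ grows, $S_1$ takes the values $(1,0)$, $(1,1)$, $(0,1)$ on consecutive intervals of lengths $\pD$, $p_{cd}$, $\pC$, so the marginals are correct. Furthermore,
\begin{equation}\label{eq:overlap}
S_{21}\le S_{11},\qquad \Pr\{S_{21}=1,\ S_1=(1,0)\}=\min(p_c,\pD).
\end{equation}
Conditioning on all of $S^n$ changes neither term of $\Delta_1$. Expanding $h(Y_1^n,T_1^n\mid W_{21},S^n)$ in both orders therefore gives
\begin{align}
\Delta_1&=h(Y_1^n\mid T_1^n,W_{21},S^n)-h(T_1^n\mid Y_1^n,W_{21},S^n)\notag\\
&\le\sum_{k=1}^n h\bigl(Y_1[k]\bigm|T_1[k],S[k]\bigr).\label{eq:single}
\end{align}
Here we dropped the subtracted entropy, which is nonnegative: further conditioning on $X_1^n$ reduces it to $h(Z_2^n)>0$.

\subsection{Counting Dimensions}

For each value of $S[k]$, apply Lemma~\ref{lem:ent}(b) to the stacked input $X=(X_1[k],X_2[k])$, which is independent of $S[k]$, with $A=[S_{11}H_{11}\;\,S_{12}H_{12}]$ and $B=[S_{21}H_{21}\;\,0]$. On the six states allowed by \eqref{eq:overlap}, the dimension $d(S)=\dim A(\ker B)$ is
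\[
\begin{array}{c|cccc}
S_1&(1,1)&(1,0)&(0,1)&(0,0)\\\hline
S_{21}=0&m+e&m&m&0\\
S_{21}=1&m&f&&
\end{array}
\]
The first row and the entry $f$ come from Lemma~\ref{lem:rank}(a). The remaining entry is $\dim(H_{11}\ker H_{21}+\im H_{12})$. It equals $m$ because $\ker H_{21}=0$ when $M\le N$, and $\im H_{12}=\mathbb R^N$ when $N\le M$.

The first row averages to $\tau$. Passing to the second row saves $e$ in the column $(1,1)$, and $m-f=e+s$ in the column $(1,0)$. By \eqref{eq:overlap},
\[
\mathbb E\,d(S)=\tau-e\,p_c-s\min(p_c,\pD)=\ub/2 .
\]
Put $Q_k=\mathbb E\|X_1[k]\|^2+\mathbb E\|X_2[k]\|^2$. Then \eqref{eq:single}, the concavity of $L$ and the power constraint yield
\[
\frac{\Delta_1}{n}\le\frac{\ub}{2}\cdot\frac1n\sum_{k=1}^nL(Q_k)+O(1)\le\frac{\ub}{2}L(2P)+O(1).
\]
The same argument, with its own coupling, bounds $\Delta_2$. Since $L(2P)=L(P)+O(1)$, Theorem~\ref{thm:ub} follows from \eqref{eq:fano}.\hfill\IEEEQED

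\section{Proof of Theorem 2: A Three-Stream Code}\label{sec:ach}

\subsection{The Code}

Choose subspaces $\mathcal J_1,\mathcal J_2\subseteq\mathbb R^N$ of a common dimension $g$, to hold interference at Rx1 and Rx2. At Tx$i$, define
\[
\mathcal V_{1i}=H_{2i}^{-1}(\mathcal J_2),\qquad
\mathcal V_{2i}=H_{1i}^{-1}(\mathcal J_1),\qquad
\mathcal U_i=(\mathcal V_{1i}+\mathcal V_{2i})^\perp,
\]
and transmit
\[
X_i=V_{1i}+V_{2i}+U_i .
\]
The six streams are independent centered Gaussian vectors. The covariance of each is $P/(4M)$ times the orthogonal projector onto the corresponding subspace. The stream $V_{ji}$ carries data for Rx$j$, and the destination of $U_i$ will be chosen below.

Give every stream an independent i.i.d.\ random codebook. We use the standard coding theorem for successive decoding \cite[Ch.~4]{EGK11}: once Rx$j$ has decoded a set $\mathcal K$ of streams, it can decode a further stream $V$, with vanishing error probability averaged over the codebooks, if the rate of $V$ is zero or less than $I(V;Y_j\mid S_j,\mathcal K)$. A union bound covers all decoding steps at both receivers. The mean power is at most $3P/4$, so a transmitted sequence violates the power constraint with vanishing probability, and it is replaced by zero when it does.

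We analyze Rx1; exchanging the indices gives the same dimensions at Rx2. For a set $\mathcal K$ of streams, let $\mathcal A_i$ be the image under $H_{1i}$ of the sum of the subspaces of those streams of Tx$i$ that are not in $\mathcal K$. Lemma~\ref{lem:ent}(a), applied in each state, gives
\begin{equation}\label{eq:phi}
h(Y_1\mid S_1,\mathcal K)=\Phi(\mathcal K)L(P)+O(1),\qquad
\Phi(\mathcal K)=\ET{\dim(\mathcal A_1+\mathcal A_2)}{\dim\mathcal A_1}{\dim\mathcal A_2}.
\end{equation}
The DoF supported by a decoding step is thus the decrease of $\Phi$ in that step. Here and below, a DoF of $x$ means a rate of $xL(P)+O(1)$. The three subspaces at each transmitter span $\mathbb R^M$, so $\Phi(\emptyset)=\tau$.

Suppose that $U_i$ carries data for Rx$i$. Then Rx1 decodes $U_1,V_{11},V_{12}$ and treats the other streams as noise. Of these, $V_{21}$ and $V_{22}$ arrive in $\mathcal J_1$ by construction, and $U_2$ arrives only over the cross-link. With $u=\dim\mathcal U_2$, we get $\Phi(U_1,V_{11},V_{12})\le\ET{g+u}{g}{g+u}$. No stream is decoded at both receivers, so Rx1 obtains a DoF of at least
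\begin{equation}\label{eq:private}
\tau-(g+u)\,p_c-g\,\pD .
\end{equation}
It remains to reach $\ub/2$ in three cases.

\subsection{Regime 1 or $s=0$: No Reserved Subspace}

Take $\mathcal J_1=\mathcal J_2=0$. Then $\mathcal V_{1i}$ and $\mathcal V_{2i}$ are kernels of dimension $M-m$, and by Lemma~\ref{lem:rank}(a) they intersect in dimension $M-m-f$. Their sum has dimension $M-m+f$, so $u=m-f=e+s$. Hence \eqref{eq:private} equals $\tau-(e+s)p_c$. This is $\ub/2$ in Regime 1, and also whenever $s=0$.

We may now assume Regime 2 and $s>0$, so that the target is $\tau-e\,p_c-s\,\pD$.

\subsection{Type I, Regime 2: Reserving the Common Range}

Outside exception (i), we have $N/2<M\le2N/3$. Take $\mathcal J_j=\im H_{j1}\cap\im H_{j2}$, which has dimension $g=2M-N=s$. The channel matrices are injective, so each $\mathcal V_{ji}$ also has dimension $s$. If $x\in\mathcal V_{11}\cap\mathcal V_{21}$, then there are $y,z$ with
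\[
\begin{bmatrix}H_{11}&H_{12}&0\\H_{21}&0&H_{22}\end{bmatrix}
\begin{bmatrix}x\\y\\z\end{bmatrix}=0 .
\]
By Lemma~\ref{lem:rank}(b), applied to the transpose, this matrix has rank $\min(3M,2N)=3M$, so $x=0$. Likewise $\mathcal V_{12}\cap\mathcal V_{22}=0$. Thus $u=M-2s$ and $g+u=M-s=e$, and \eqref{eq:private} equals the target.

\subsection{Type II, Regime 2: Redirecting the Third Stream}\label{sec:public}

Here $M/2<N\le M$, $e=0$, $f=M-N$ and $s=N-f$. Put $t=(3N-2M)^+$. Outside exception (ii), we have
\begin{equation}\label{eq:cond}
t\,p_{cd}\le s\,(p_d-p_c),\qquad\text{that is,}\qquad\ET t0s\le\ET0s0 .
\end{equation}
Indeed, this is automatic if $t=0$. Otherwise $t/s=\alpha$, and \eqref{eq:cond} says that $p_c(1+\alpha p_{d|c})\le p_d$.

Take $\mathcal J_1=\mathcal J_2=0$, so that $V_{21}$ and $V_{22}$ are invisible at Rx1. This time let $U_2$ carry data for Rx1, and $U_1$ for Rx2. Rx1 first decodes the unwanted stream $U_1$, and then $U_2,V_{11},V_{12}$. Along this order, \eqref{eq:phi} gives
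\[
\ET NNN\ \xrightarrow{\ U_1\ }\ \ET NfN\ \xrightarrow{\ U_2\ }\ \ET{N-t}ff\ \xrightarrow{\ V_{11},V_{12}\ }\ 0 .
\]
The entries $N$ and $f$ come from Lemma~\ref{lem:rank}(a). For the entry $N-t$, \eqref{eq:rn} and Lemma~\ref{lem:rank}(b) give
\[
\dim(H_{11}\ker H_{21}+H_{12}\ker H_{22})=\min(3N,2M)-2N=N-t .
\]

Each $U_i$ is decoded first at Rx$i$, where a DoF of $\ET0s0$ is supported, and second at its destination, where $\ET t0s$ is supported. Its rate must respect both limits, and by \eqref{eq:cond} it can be given the DoF $\ET t0s$. The streams $U_2,V_{11},V_{12}$ then deliver to Rx1 the whole decrease of $\Phi$ after the first step, namely
\[
\ET NfN=\tau-s\,\pD .
\]
This is the target. In all three cases $C_{\mathrm{sum}}\ge\ub L(P)-O(1)$, and together with Theorem~\ref{thm:ub} this proves Theorem~\ref{thm:tight}.\hfill\IEEEQED

\section{Discussion}\label{sec:disc}

\subsection{Why sequence pairing is not needed}

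The converse of \cite{YW} starts from a contracted channel in which $S_{21}=1$ whenever $S_1=(1,1)$. Our table shows that $T_1$ saves only $e$ dimensions in that state, against $e+s$ in the state $(1,0)$. The pairing of state sequences moves the occurrences of $S_{21}=1$ to the better state. It brings with it index sets, two overlap patterns, time-sharing variables and a typicality argument. All of these disappear when the better joint law is chosen at the start. In addition, Lemma~\ref{lem:ent}(b) holds for arbitrary inputs, so it replaces both the reduction to Gaussian inputs and the four entropy bounds stated as Fact 1 in \cite{YW}.

\subsection{Why one code is enough}

The four schemes of \cite{YW} build effective channels for the desired signals, so each needs its own filters and rank checks. Its public messages also require the intersection of two multiple-access regions. With full-rank inputs the total $\tau$ is known in advance, and only the loss must be counted. One decoding order handles the public streams, and the threshold $\alpha$ is simply the comparison \eqref{eq:cond} of its first two steps. For both channel types, the ratio $2/3$ is the point at which the matrix of Lemma~\ref{lem:rank}(b) is square.

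\section{Conclusion}

We have proved the sum-DoF characterization of \cite{YW} with one coupling and one family of Gaussian codes, and with an error term that is bounded in the power. In the two exceptional regions of Theorem~\ref{thm:tight}, where \cite{YW} leaves the sum DoF open, we claim only the upper bound. The separate lower bounds given for those regions in \cite[Thm.~3]{YW} are not part of the characterization and are not treated here.

\end{document}
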